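\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bh}{\B(\h)}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\fkY}{\mathfrak{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
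\newtheorem{mydef}[theorem]{Definition}

\begin{document}

\title{Tail flows of E$_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tail flows of the cocycle perturbations of an E$_0$-semigroup on $\bh$. Unless the semigroup consists of automorphisms, they are exactly the flows on injective von Neumann algebras with separable predual. The same answer holds on every infinite injective factor, provided that the range of one of the endomorphisms has a noncommutative relative commutant. Under this proviso all injective flows also occur on any other infinite factor.
\end{abstract}
\maketitle

Throughout, Hilbert spaces are separable and von Neumann algebras have separable predual. An \emph{E$_0$-semigroup} on a factor $\R\subseteq\bh$ is a point-$\sigma$-weakly continuous semigroup $\alpha=\{\alpha_t\}_{t\geq0}$ of unital normal $*$-endomorphisms with $\alpha_0=\id$; see \cite{powers,arv-monograph}. Its \emph{tail algebra} is
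$$
\T(\alpha)=\bigcap_{t\geq0}\alpha_t(\R).
$$
Each $\alpha_t$ is one-to-one, so it restricts to an automorphism of $\T(\alpha)$. These restrictions extend to a \emph{flow}, that is, a point-$\sigma$-weakly continuous one-parameter automorphism group, called the \emph{tail flow} of $\alpha$. One says that $\alpha$ is \emph{pure} if $\T(\alpha)=\cc1$.

The tail flow is a conjugacy invariant, but it changes under cocycle perturbation. This paper concerns the problem of finding all the tail flows which occur in a given cocycle conjugacy class. We solve it completely for $\R=\bh$. If the semigroup does not consist of automorphisms, then a flow occurs if and only if the algebra on which it acts is injective (Corollary~\ref{cor-bh}). In particular the answer does not depend on the product system. We obtain this from a result for arbitrary infinite factors (Theorem~\ref{main}), which also settles the problem for the CCR flows on injective factors of type III.

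The instance of this problem which has been singled out in the literature is that of the trivial flow. Arveson asked in \cite[\S1.4]{arv-lectures} whether an E$_0$-semigroup on $\bh$ can always be perturbed into a pure one. In \cite{arv-existence} he recorded a positive answer for types I and II and for the type III examples of Powers. He also noted there that his general construction of an E$_0$-semigroup from a product system is not pure. For the related construction of \cite{skeide-simple}, a description of the tail flow proposed by Floricel was shown to be incorrect in \cite{skeide-markov}. Arveson's question is the case $\N=\cc$ of Corollary~\ref{cor-bh}; our concern is the entire range of the invariant. The answer has two precedents in other settings. If one forgets the dynamics, the theorem of Elliott and Woods \cite{elliott-woods} realizes every injective algebra as the commutant of a representation of the CAR algebra. In the commutative setting, Adams, Elliott and Giordano \cite{aeg} realized amenable actions as boundaries of matrix-valued random walks.

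An \emph{$\alpha$-cocycle} is a strongly continuous family $\{U_t\}_{t\geq0}$ in the unitary group $\calu(\R)$ satisfying $U_{s+t}=U_s\alpha_s(U_t)$. The corresponding \emph{perturbation} is $\alpha^U_t=\Ad U_t\circ\alpha_t$. For a von Neumann subalgebra $\N\subseteq\R$, we write $C_\alpha(\N)$ for the set of $\alpha$-cocycles with values in $\N'\cap\R$. It is a closed subset of $C(\rr_+,\calu(\R))$ with the compact-open topology, hence a Polish space. If $\alpha_t(\N)=\N$ for all $t$ and $U\in C_\alpha(\N)$, then $\alpha^U$ agrees with $\alpha$ on $\N$, so $\N\subseteq\T(\alpha^U)$. Our task is to find $U$ for which equality holds.

We call $\A_t=\alpha_t(\R)'\cap\R$ the \emph{local algebras} of $\alpha$, and we call their elements \emph{local}. These algebras increase with $t$, and $\alpha_s(\A_t)\subseteq\A_{s+t}$. We say that $\alpha$ is \emph{locally noncommutative} if some $\A_t$ is not abelian. An E$_0$-semigroup on $\bh$ which does not consist of automorphisms has this property, since then $\A_t$ is a type I$_\infty$ factor for every $t>0$. So does its tensor product with any other E$_0$-semigroup. So do the CCR flows on factors of type III studied in \cite{margetts-srinivasan}, for which $\A_t$ contains the Weyl operators supported in $[0,t]$.

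The method comes from Hirshberg and Markiewicz \cite{hm}. They regarded the cocycles of an E$_0$-semigroup on $\bh$ as a Polish space, and contracted that space by tensoring with $L^2(\rr_+)$ and sliding a cocycle along the half-line. We use the same space and the same extra variable. We place a given cocycle on the positive half-line. On the negative half-line we attach a fixed cocycle, built so that in the long run it forgets everything except $\N$ and the position on the line. Spreading a vector thinly over a long positive interval then gives a homotopy of $C_\alpha(\N)$ along which the tail is nearly $\N$. Baire's theorem finishes the proof. It shows moreover that the cocycles with tail exactly $\N$ form a weakly contractible dense $G_\delta$ set (Theorem~\ref{generic}).

Several other ingredients are borrowed. Baire's theorem was used to produce ergodic cocycle perturbations of group actions by Marrakchi and Vaes \cite{marrakchi-vaes}, and by Houdayer and Marrakchi \cite{houdayer-marrakchi} for flows. Absorbing a cocycle into translations is a device of Connes and Takesaki \cite{connes-takesaki}. Passing from discrete to continuous time by means of a position variable is the basis of the constructions in \cite[\S7.4]{liebscher}, \cite{skeide-simple} and \cite{arv-existence}.

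\section{Preliminaries}

We collect here the standard facts which will be needed. Let $\alpha$ be an E$_0$-semigroup on a factor $\R\subseteq\bh$.

For $\mu\in\R_*$ the map $t\mapsto\mu\circ\alpha_t$ is norm continuous, because a weakly continuous semigroup on a Banach space is strongly continuous. Hence $(t,x)\mapsto\alpha_t(x)$ is jointly strongly continuous for $x$ in a bounded set. Furthermore, $\|\mu\circ\alpha_t\|$ decreases with $t$, and
\begin{equation}\label{eq-tail}
\lim_{t\to\infty}\|\mu\circ\alpha_t\|=\|\mu|_{\T(\alpha)}\|.
\end{equation}
To see this, choose contractions $x_t\in\alpha_t(\R)$ with $\mu(x_t)=\|\mu\circ\alpha_t\|$ and pass to a $\sigma$-weak cluster point.

\begin{theorem}[\cite{connes}; see also \cite{takesaki}, Chapters XV and XVI]\label{thm-inj}
The commutant of an injective von Neumann algebra is injective, and so is the intersection of a decreasing sequence of injective von Neumann algebras. An injective von Neumann algebra $\M\subseteq\B(\K)$ is generated by an increasing sequence of finite-dimensional $*$-subalgebras.
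\end{theorem}

Averaging over the unitary groups of these subalgebras gives Schwartz's \emph{property P} for such an $\M$: for every $x\in\B(\K)$, the $\sigma$-weakly closed convex hull of $\{uxu^*:u\in\calu(\M)\}$ meets $\M'$.

Let $\M$ be a properly infinite von Neumann algebra. It contains a unital copy of $\B(L^2(\rr_+))$. Every properly infinite projection in $\M$ with central support $1$ is equivalent to $1$ \cite[Corollary~6.3.5]{kr}. Every isometry $v\in\M$ is a strong limit of unitaries $u_n\in\M$. Indeed, take projections $q_n\uparrow1$ with $1-q_n\sim1$. Then $1-vq_nv^*\sim1$, so $vq_n$ extends to a unitary $u_n$. In this situation $\mu(u_n^*\,\cdot\,u_n)\to\mu(v^*\,\cdot\,v)$ in norm, for every normal functional $\mu$ on an algebra containing $\M$.

\begin{lemma}\label{independence}
Let $L>0$. If $a\in\A_L$ and $x\in\alpha_L(\R)$ are nonzero, then $ax\neq0$. For each $n$, the $*$-homomorphism
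$$
a_0\otimes\dots\otimes a_{n-1}\mapsto a_0\,\alpha_L(a_1)\cdots\alpha_{(n-1)L}(a_{n-1})
$$
embeds the $n$-th algebraic tensor power of $\A_L$ in $\A_{nL}$. For every state $\varphi$ of $\A_L$, the product functional $\varphi^{\otimes n}$ extends to a state of $\A_{nL}$, not necessarily normal.
\end{lemma}
\begin{proof}
Multiplication is injective on the algebraic tensor product of a factor with its commutant \cite[Theorem~5.5.4]{kr}. Applied to the factor $\alpha_L(\R)$, this gives the first assertion, and by induction the second. The norm of $\A_{nL}$ thus induces a C$^*$-norm on the tensor power, which dominates the spatial norm \cite[Theorem~IV.4.19]{takesaki}. So $\varphi^{\otimes n}$ is a state on the completion, and it extends to $\A_{nL}$.
\end{proof}

Now let $\M\subseteq\R$ be a von Neumann subalgebra with $\alpha_t(\M)\subseteq\M$ for all $t$. A \emph{column over $\M$} is a bounded operator $Y:\h\to\K\otimes\h$ whose entries with respect to an orthonormal basis of $\K$ lie in $\M$. Columns form a corner of $\B(\cc\oplus\K)\wot\M$. We write $\alpha_t(Y)$ for the image of $Y$ under $\id\otimes\alpha_t$. If $\M$ is properly infinite, then unitary columns exist for every $\K\neq0$.

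\begin{lemma}\label{columns}
Let $Y$ be a unitary column over $\M$, and let $W$ be an $(\id\otimes\alpha)$-cocycle in $\B(\K)\wot\M$. Then $V_t=Y^*W_t\alpha_t(Y)$ is an $\alpha$-cocycle in $\M$, which depends continuously on $Y$ in the strong topology. The isomorphism $\Ad Y:\R\to\B(\K)\wot\R$ conjugates $\alpha^V$ to $(\id\otimes\alpha)^W$.
\end{lemma}
\begin{proof}
The column $\alpha_t(Y)$ is unitary, so
$$
V_s\alpha_s(V_t)=Y^*W_s\,(\id\otimes\alpha_s)(W_t)\,\alpha_{s+t}(Y)=V_{s+t}.
$$
Similarly, $V_t\alpha_t(x)V_t^*=Y^*W_t\,(\id\otimes\alpha_t)(YxY^*)\,W_t^*Y$. Finally, $V_t$ is jointly strongly continuous in $(t,Y)$.
\end{proof}

\section{A cocycle on the real line}

In this section we construct the cocycle which will be attached to the negative half-line.

\begin{mydef}\label{admissible}
Let $\alpha$ be an E$_0$-semigroup on a factor $\R$. A von Neumann subalgebra $\N\subseteq\R$ is \emph{admissible} if
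\begin{enumerate}
\item $\alpha_t(\N)=\N$ for all $t\geq0$;
\item $\M=\N'\cap\R$ is properly infinite;
\item for every $x\in\R$, the $\sigma$-weakly closed convex hull of $\{uxu^*:u\in\calu(\M)\}$ meets $\N$.
\end{enumerate}
\end{mydef}

For the rest of the section, $\alpha$ is locally noncommutative and $\N$ is admissible. By (1), we have $\alpha_t(\M)\subseteq\M$ and $\A_t\subseteq\M$. By (3), we have $\M'\cap\R=\N$. We denote by $\N^\perp$ the space of normal functionals on $\R$ which vanish on $\N$.

\begin{lemma}\label{projections}
Every nonzero local projection $e$ is the range projection of an isometry in $\M$.
\end{lemma}
\begin{proof}
Suppose that $e\in\A_t$. The center of $\M$ lies in $\N\subseteq\alpha_t(\R)$, so $e$ has central support $1$ in $\M$ by Lemma~\ref{independence}. Also, $e$ commutes with $\alpha_t(\M)\subseteq\M$, which contains two isometries with orthogonal ranges. Hence $e$ is properly infinite in $\M$, and so $e\sim1$.
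\end{proof}

The next lemma says that a single unitary is enough to make a given functional almost invisible at large times. Its proof uses the usual dilation of an average of inner automorphisms.

\begin{lemma}\label{erase}
For every $\mu\in\N^\perp$ and $\epsilon>0$ there is $Z\in\calu(\M)$ such that $\|\mu\circ\Ad Z\circ\alpha_r\|<\epsilon$ for all sufficiently large $r$.
\end{lemma}
\begin{proof}
The norm closed convex hull of $\{\mu\circ\Ad u:u\in\calu(\M)\}$ contains $0$. Otherwise, the Hahn--Banach theorem gives $x\in\R$ with $\operatorname{Re}\mu(uxu^*)\geq1$ for all $u\in\calu(\M)$, and this contradicts Definition~\ref{admissible}(3). Allowing repetitions, we may therefore choose $u_1,\dots,u_m\in\calu(\M)$, with $m=2^n$, such that
$$
\Big\|\frac1m\sum_{i=1}^m\mu\circ\Ad u_i\Big\|<\epsilon.
$$

Choose $L$ so that $\A_L$ is not abelian. Then $\A_L$ contains a nonzero system of $2\times2$ matrix units. By Lemma~\ref{independence}, $\A_r$ contains a nonzero system $(e_{ij})$ of $m\times m$ matrix units, where $r=nL$. By Lemma~\ref{projections} there is an isometry $w\in\M$ with $ww^*=e_{11}$. Put
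$$
v=m^{-1/2}\sum_{i=1}^m e_{i1}wu_i^*\in\M.
$$
Since the $e_{ij}$ commute with $\alpha_r(\R)$, for all $x\in\R$ we have
$$
v^*\alpha_r(x)v=\frac1m\sum_{i=1}^m u_i\,w^*\alpha_r(x)w\,u_i^*.
$$
Thus $v$ is an isometry and $\|\mu(v^*\alpha_r(\cdot)v)\|<\epsilon$. Take for $Z^*$ a unitary of $\M$ which is sufficiently close to $v$ in the strong topology. The inequality persists when $r$ is increased.
\end{proof}

The following lemma prepares a state in which one local observable measures how far it has been translated.

\begin{lemma}\label{read}
For every $P>0$ there are a constant $C$ and a countable set $\calf_P$ of continuous real functions separating the points of $[0,P]$, with the following property. Given $F\in\calf_P$, a normal state $\omega$ of $\R$ and $\epsilon>0$, there are $Z\in\calu(\M)$ and a self-adjoint local element $c$ with $\|c\|\leq C$ such that
$$
\omega\big(Z(\alpha_z(c)-F(z)1)^2Z^*\big)<\epsilon,\qquad\forall z\in[0,P].
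$$
\end{lemma}
\begin{proof}
Let $b$ be a self-adjoint local element which is not a scalar. For small $s>0$, the element $a=s^{-1}\int_0^s\alpha_t(b)\,dt$ has the same three properties, and $z\mapsto\alpha_z(a)$ is norm continuous. This map is one-to-one. Otherwise $\alpha_t(a)=a$ for some $t>0$, and then $a\in\alpha_{kt}(\R)\cap\A_{kt}=\cc1$ for large $k$.

Choose $L$ such that $\alpha_z(a)\in\A_L$ for all $z\in[0,P]$. Let $C=\|a\|$. Let $\calf_P$ consist of the functions $F(z)=\varphi(\alpha_z(a))$, where $\varphi$ runs through a countable dense set of normal states of $\A_L$. These functions separate points.

Fix $F$ and the corresponding $\varphi$, and let $\delta>0$ satisfy $9\delta^2<\epsilon$. Choose a finite set $S\subseteq[0,P]$ such that for every $z\in[0,P]$ there is $z'\in S$ with $\|\alpha_z(a)-\alpha_{z'}(a)\|<\delta$. Choose $n>|S|C^2/\delta^2$, and put
$$
c=\frac1n\sum_{j=0}^{n-1}\alpha_{jL}(a),\qquad h=\sum_{z\in S}(\alpha_z(c)-F(z)1)^2\in\A_{nL}.
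$$
Consider the state $\varphi^{\otimes n}$ of Lemma~\ref{independence}. In this state the elements $\alpha_{jL}(\alpha_z(a))$, $0\leq j<n$, are independent, with mean $F(z)$ and variance at most $C^2$. Hence $\varphi^{\otimes n}(h)\leq|S|C^2/n<\delta^2$. It follows that the spectral projection $e$ of $h$ for the interval $[0,\delta^2]$ is nonzero.

For $z\in S$ we have $\|(\alpha_z(c)-F(z)1)e\|\leq\|ehe\|^{1/2}\leq\delta$. By the choice of $S$,
$$
\|(\alpha_z(c)-F(z)1)e\|\leq3\delta,\qquad\forall z\in[0,P].
$$
By Lemma~\ref{projections} there is an isometry $v\in\M$ with $vv^*=e$. Then
$$
\omega\big(v^*(\alpha_z(c)-F(z)1)^2v\big)\leq9\delta^2,\qquad\forall z\in[0,P].
$$
The operators $(\alpha_z(c)-F(z)1)^2$ are uniformly bounded, so we may again take for $Z^*$ a unitary of $\M$ close to $v$.
\end{proof}

We identify $L^2(\rr)\otimes\h$ with $L^2(\rr;\h)$.

\begin{prop}\label{line}
There is an $(\id\otimes\alpha)$-cocycle $W$ in $\B(L^2(\rr))\wot\M$ of the form
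$$
(W_t\xi)(y)=g(y,t)\,\xi(y-t),\qquad g(y,t)\in\calu(\M),
$$
with the following properties.
\begin{enumerate}
\item $g(y,t)=1$ whenever $y\geq t$.
\item Let $\gamma=(\id\otimes\alpha)^W$. For every $X\in\T(\gamma)$ and $P\in\nn$, the compression of $X$ to $L^2([0,P];\h)$ is multiplication by an $\N$-valued function.
\end{enumerate}
\end{prop}
\begin{proof}
We first choose times $0=t_0<t_1<\cdots$ with $t_k\geq t_{k-1}+1$, and unitaries $Z_1,Z_2,\ldots\in\M$. We use the notation
$$
G_0=1,\qquad G_k=G_{k-1}\alpha_{t_{k-1}}(Z_k),\qquad\rho_k=\Ad G_k\circ\alpha_{t_k}.
$$
Then $\rho_k=\rho_{k-1}\circ\Ad Z_k\circ\alpha_{t_k-t_{k-1}}$. In particular the algebras $\rho_k(\R)$ decrease, and $\rho_k(\N)=\N$.

Let $(\mu_k)$, for odd $k$, run through a countable dense subset of $\N^\perp$, taking each value infinitely often. Let $(P_k,F_k)$, for even $k$, run through the pairs $(P,F)$ with $P\in\nn$ and $F\in\calf_P$, again taking each value infinitely often. Fix a faithful normal state $\omega$ of $\R$.

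For odd $k$, we apply Lemma~\ref{erase} to $\mu_k\circ\rho_{k-1}\in\N^\perp$ and obtain $Z_k$ and $t_k$ with $\|\mu_k\circ\rho_k\|<1/k$. Whatever is done at the even steps, it follows that every $\mu_k$ vanishes on $\bigcap_j\rho_j(\R)$. Hence
\begin{equation}\label{eq-intersection}
\bigcap_{k}\rho_k(\R)=\N.
\end{equation}
For even $k$, we apply Lemma~\ref{read} to $F_k$, the state $\omega\circ\rho_{k-1}$ and $\epsilon=1/k$, and obtain $Z_k$ and $c_k$. We take $t_k$ so large that $\alpha_z(c_k)\in\A_{t_k-t_{k-1}}$ for all $z\in[0,P_k]$. Since $\omega$ is faithful, for fixed $(P,F)$ and $z\in[0,P]$ we get
\begin{equation}\label{eq-limit}
\rho_{k-1}\big(Z_k\alpha_z(c_k)Z_k^*\big)\longrightarrow F(z)1
\end{equation}
boundedly and $\sigma$-strongly, as $k\to\infty$ through the indices with $(P_k,F_k)=(P,F)$.

Now define, for $y\in\rr$ and $t\geq0$,
$$
g(y,t)=\prod_{\substack{j\geq0\\0\leq y+t_j<t}}\alpha_{y+t_j}(Z_{j+1}).
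$$
The product is finite, and $j$ increases from left to right. Property (1) is clear. Splitting the product according to whether $y+t_j<s$ gives
$$
g(y,s+t)=g(y,s)\,\alpha_s(g(y-s,t)),
$$
which is the cocycle identity for $W$. For fixed $t$, the function $g(y,\cdot)$ is constant near $t$ for all but countably many $y$. So $W$ is strongly continuous, by dominated convergence.

It remains to prove (2). Fix $P\in\nn$ and $X\in\T(\gamma)$, and let $X_P$ be the compression of $X$. For $y\in[0,P]$ and $t=P+t_k$, the first $k$ factors of $g(y,t)$ are those with $j<k$, and the other factors lie in $\alpha_{y+t_k}(\R)$. Thus
\begin{equation}\label{eq-g}
g(y,P+t_k)\in\alpha_y(G_k)\,\calu(\alpha_{y+t_k}(\R)).
\end{equation}

Let $F\in\calf_P$, let $(P_k,F_k)=(P,F)$, and put $t=P+t_k$ and $d_k=\alpha_{P+t_{k-1}}(c_k)$. For every $y\in[0,P]$ we have
$$
d_k=\alpha_{y+t_{k-1}}(\alpha_{P-y}(c_k))\in\A_{y+t_k}\subseteq\A_t.
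$$
Hence $W_t(1\otimes d_k)W_t^*$ commutes with the range of $\gamma_t$, and so with $X$. This operator is multiplication by the function $y\mapsto g(y,t)d_kg(y,t)^*$, so its restriction to $L^2([0,P];\h)$ commutes with $X_P$. By \eqref{eq-g}, for $y\in[0,P]$,
$$
g(y,t)d_kg(y,t)^*=\alpha_y(G_k)\,d_k\,\alpha_y(G_k)^*
=\alpha_y\Big(\rho_{k-1}\big(Z_k\alpha_{P-y}(c_k)Z_k^*\big)\Big).
$$
By \eqref{eq-limit}, this tends boundedly and strongly to $F(P-y)1$. By dominated convergence, $X_P$ commutes with multiplication by $y\mapsto F(P-y)$. These functions separate points, so they generate $L^\infty[0,P]$. Therefore $X_P$ is multiplication by an operator-valued function $y\mapsto X(y)$.

Finally, let $k$ be arbitrary and $t=P+t_k$. The range of $\gamma_t$ is the conjugate of $\B(L^2(\rr))\wot\alpha_t(\R)$ by the multiplication operator $g(\cdot,t)$. Hence $g(y,t)^*X(y)g(y,t)\in\alpha_t(\R)$ for almost every $y\in[0,P]$. Since $\alpha_t(\R)\subseteq\alpha_{y+t_k}(\R)$, it follows from \eqref{eq-g} that
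$$
X(y)\in\alpha_y(G_k)\,\alpha_{y+t_k}(\R)\,\alpha_y(G_k)^*=\alpha_y(\rho_k(\R)).
$$
As $\alpha_y$ is one-to-one, \eqref{eq-intersection} now gives $X(y)\in\alpha_y(\N)=\N$ for almost every $y$.
\end{proof}

\section{Tail flows of cocycle perturbations}

We begin with the deformation of the cocycle space. It is the counterpart here of the contraction in \cite{hm}.

\begin{prop}\label{homotopy}
Let $\alpha$ be locally noncommutative and let $\N$ be admissible. There is a continuous map $\Gamma:[0,1]\times C_\alpha(\N)\to C_\alpha(\N)$ with $\Gamma(0,U)=U$ for all $U$, such that
\begin{equation}\label{eq-small}
\lim_{\lambda\to0^+}\ \sup_{U\in C_\alpha(\N)}\big\|\mu|_{\T(\alpha^{\Gamma(\lambda,U)})}\big\|=0,\qquad\forall\mu\in\N^\perp.
\end{equation}
Moreover, $C_\alpha(\N)$ is contractible.
\end{prop}
\begin{proof}
Write $\h=L^2(\rr_+)\otimes\h'$ in such a way that $\B(L^2(\rr_+))\otimes1\subseteq\M$. For $0<\lambda\leq1$, let $q_\lambda\in\M$ be the projection onto $L^2[0,1/\lambda]\otimes\h'$, and let
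$$
f_\lambda=\lambda^{1/2}1_{[0,1/\lambda]}\in L^2(\rr).
$$
Choose a unitary $y_1:L^2(\rr_+)\to L^2(\rr)\otimes L^2(\rr_+)$ such that $y_1\eta=f_1\otimes\eta$ for all $\eta\in L^2[0,1]$. Let $(\delta_\lambda\eta)(s)=\lambda^{1/2}\eta(\lambda s)$ denote the dilation unitaries, on the line or on the half-line. Put
$$
Y_\lambda=\big((\delta_\lambda\otimes\delta_\lambda)\,y_1\,\delta_\lambda^{-1}\big)\otimes1_{\h'}.
$$
This is a strongly continuous path of unitary columns over $\M$, and $Y_\lambda\xi=f_\lambda\otimes\xi$ for $\xi\in q_\lambda\h$.

For $U\in C_\alpha(\N)$, let $D_U\in L^\infty(\rr)\wot\M$ be multiplication by $U_y$ for $y\geq0$ and by $1$ for $y<0$. It depends strongly continuously on $U$. With $W$ as in Proposition~\ref{line}, define $\Gamma(0,U)=U$ and, for $\lambda>0$,
$$
\Gamma(\lambda,U)_t=Y^*W_t\alpha_t(Y),\qquad\text{where }Y=D_U^*Y_\lambda.
$$
By Lemma~\ref{columns}, $\Gamma$ takes values in $C_\alpha(\N)$ and is continuous for $\lambda>0$.

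To treat small $\lambda$, consider the isometric columns $J_t$, $t\geq0$, given by
$$
(J_t\xi)(y)=f_\lambda(y-t)\,U_y^*\xi,
$$
which vanish for $y<t$. Write $J=J_0$. Then
\begin{equation}\label{eq-close}
Y-J=(Y-J)(1-q_\lambda),\qquad\|Y-J\|\leq2,\qquad\|J_t-J\|\leq(2\lambda t)^{1/2}.
\end{equation}
For $y\geq t$ we have $g(y,t)=1$ and $\alpha_t(U_{y-t})^*=U_y^*U_t$. Therefore $W_t\alpha_t(J)=J_tU_t$, and
$$
Y\big(\Gamma(\lambda,U)_t-U_t\big)=W_t\alpha_t(Y-J)+(J_t-J)U_t+(J-Y)U_t.
$$
By \eqref{eq-close}, for every unit vector $\xi\in\h$,
$$
\|\Gamma(\lambda,U)_t\xi-U_t\xi\|\leq2\|\alpha_t(1-q_\lambda)\xi\|+(2\lambda t)^{1/2}+2\|(1-q_\lambda)U_t\xi\|.
$$
The right side is continuous in $(t,U)$ and decreases to $0$ as $\lambda\downarrow0$. By Dini's theorem the convergence is uniform for $(t,U)$ in a compact set. Since $C_\alpha(\N)$ is metrizable, $\Gamma$ is continuous at $\lambda=0$ as well.

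Next we prove \eqref{eq-small}. By Lemma~\ref{columns}, the tail algebra of $\alpha^{\Gamma(\lambda,U)}$ is $Y^*\T(\gamma)Y$. Let $X\in\T(\gamma)$ be a contraction. Apply Proposition~\ref{line}(2) with $P\geq1/\lambda$. Since $U_y$ commutes with $\N$,
$$
J^*XJ=\lambda\int_0^{1/\lambda}U_yX(y)U_y^*\,dy=\lambda\int_0^{1/\lambda}X(y)\,dy\in\N.
$$
Write $\mu\in\N^\perp$ as $\sum_i\langle\,\cdot\,\xi_i,\eta_i\rangle$ with $\sum_i\|\xi_i\|\|\eta_i\|<\infty$. Then $\mu(J^*XJ)=0$, so by \eqref{eq-close}
$$
|\mu(Y^*XY)|\leq2\sum_i\Big(\|(1-q_\lambda)\xi_i\|\,\|\eta_i\|+\|\xi_i\|\,\|(1-q_\lambda)\eta_i\|\Big).
$$
The right side does not depend on $U$ or $X$, and it tends to $0$ with $\lambda$.

Lastly, $\Gamma(1,\cdot)$ factors through the space of unitary columns over $\M$, which is homeomorphic to $\calu(\M)$. This group is contractible by the shift deformation of \cite{dixmier-douady,hm}. Namely, if $s_r\in\M$ is the right shift by $r$ on $L^2(\rr_+)\otimes\h'$, then
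$$
(r,u)\mapsto1-s_rs_r^*+s_rus_r^*
$$
extends continuously to $r=\infty$ with value $1$. So the identity map of $C_\alpha(\N)$ is null-homotopic.
\end{proof}

\begin{theorem}\label{generic}
Let $\alpha$ be a locally noncommutative E$_0$-semigroup on a factor $\R$, and let $\N\subseteq\R$ be admissible. Then
$$
C_\alpha^0(\N)=\{U\in C_\alpha(\N):\T(\alpha^U)=\N\}
$$
is a dense $G_\delta$ subset of $C_\alpha(\N)$, and it is weakly contractible.

More generally, let $\fkX$ be a compact metrizable space, let $\fkY\subseteq\fkX$ be closed, and let $h_0:\fkX\to C_\alpha(\N)$ be a continuous map with $h_0(\fkY)\subseteq C_\alpha^0(\N)$. Then $h_0$ is a uniform limit of continuous maps $\fkX\to C^0_\alpha(\N)$ which agree with $h_0$ on $\fkY$.
\end{theorem}
\begin{proof}
For $\mu\in\N^\perp$ and $\epsilon>0$, put
$$
\calo(\mu,\epsilon)=\{U\in C_\alpha(\N):\|\mu|_{\T(\alpha^U)}\|<\epsilon\}.
$$
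By \eqref{eq-tail}, this is the union over $t$ of the sets $\{U:\|\mu\circ\Ad U_t\circ\alpha_t\|<\epsilon\}$, so it is open. We always have $\N\subseteq\T(\alpha^U)$, with equality exactly when every $\mu\in\N^\perp$ vanishes on $\T(\alpha^U)$. Hence $C_\alpha^0(\N)$ is the intersection of the sets $\calo(\mu,1/n)$, where $n\in\nn$ and $\mu$ runs through a countable dense subset of $\N^\perp$.

The continuous maps $h:\fkX\to C_\alpha(\N)$ which agree with $h_0$ on $\fkY$ form a completely metrizable space under uniform convergence. In this space the condition $h(\fkX)\subseteq\calo(\mu,\epsilon)$ is open. We claim that it is also dense. Choose a continuous function $\phi:\fkX\to[0,1]$ whose zero set is $\fkY$. Given $h$, put
$$
h_\delta(x)=\Gamma(\delta\phi(x),h(x)),\qquad0<\delta\leq1.
$$
Then $h_\delta$ agrees with $h_0$ on $\fkY$, and $h_\delta\to h$ uniformly as $\delta\to0$. For $x\in\fkY$ we have $h_\delta(x)\in C^0_\alpha(\N)\subseteq\calo(\mu,\epsilon)$. By \eqref{eq-small}, if $\delta$ is small then $h_\delta(x)\in\calo(\mu,\epsilon)$ for all $x\notin\fkY$ as well. This proves the claim, and the second part of the theorem follows from Baire's theorem.

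Taking $\fkX$ to be a point and $\fkY=\varnothing$ shows that $C^0_\alpha(\N)$ is dense. A continuous map from a sphere to $C^0_\alpha(\N)$ extends to a map from the ball into the contractible space $C_\alpha(\N)$. By the second part, it then has an extension with values in $C^0_\alpha(\N)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\alpha$ be a locally noncommutative E$_0$-semigroup on an infinite factor $\R$. Every flow $\sigma$ on an injective von Neumann algebra $\N$ is conjugate to the tail flow of a cocycle perturbation of $\alpha$. If $\R$ is injective, then no other flows occur.
\end{theorem}
\begin{proof}
Represent $\N$ in standard form on $\K$, and let $\{u_t\}$ be the canonical strongly continuous unitary group implementing $\sigma$. Consider the E$_0$-semigroup $\theta_t=\Ad u_t\otimes\alpha_t$ on the factor $\B(\K)\wot\R$. It is locally noncommutative, and it acts on $\N\otimes1$ as $\sigma$. The relative commutant of $\N\otimes1$ is $\M=\N'\wot\R$, which is properly infinite.

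We verify condition (3) of Definition~\ref{admissible}. Let $x\in\B(\K)\wot\R$, and let $Q$ be the $\sigma$-weakly closed convex hull of its orbit under $\calu(\M)$. Note that $Q$ is itself invariant under $\calu(\M)$. Dixmier's approximation theorem \cite[Theorem~8.3.5]{kr} says that the norm closed convex hull of the unitary orbit of any element of $\R$ contains a scalar. Applying it repeatedly, we find convex combinations $\Phi_n$ of inner automorphisms of $\R$ such that the distance from $\Phi_n(x_{ij})$ to $\cc1$ tends to $0$ for every matrix entry $x_{ij}\in\R$ of $x$. A $\sigma$-weak cluster point of the elements $(\id\otimes\Phi_n)(x)$ has scalar entries. So it lies in $Q\cap(\B(\K)\otimes1)$. By Theorem~\ref{thm-inj}, $\N'$ is injective and has property P. Hence $Q$ meets $\N\otimes1$.

Thus $\N\otimes1$ is admissible for $\theta$. By Theorem~\ref{generic} there is a $\theta$-cocycle $U$ in $\M$ with $\T(\theta^U)=\N\otimes1$, and the tail flow of $\theta^U$ is $\sigma$. Now $\theta^U$ is the perturbation of $\id\otimes\alpha$ by the cocycle $U_t(u_t\otimes1)$. Since $\R$ is infinite, there is a unitary column $\h\to\K\otimes\h$ over $\R$. By Lemma~\ref{columns}, $\theta^U$ is conjugate to a cocycle perturbation of $\alpha$.

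If $\R$ is injective, then the tail algebra of any E$_0$-semigroup on $\R$ is a decreasing intersection of copies of $\R$. It is injective by Theorem~\ref{thm-inj}.
\end{proof}

For type I factors we obtain the following complete answer. The excluded case is elementary: the perturbations of a semigroup of automorphisms of $\bh$ have as their tail flows precisely the flows on $\bh$.

\begin{cor}\label{cor-bh}
Let $\beta$ be an E$_0$-semigroup on $\bh$ which does not consist of automorphisms.
\begin{enumerate}
\item A flow on a von Neumann algebra $\N$ is conjugate to the tail flow of a cocycle perturbation of $\beta$ if and only if $\N$ is injective.
\item Let $\N\subseteq\bh$ be a von Neumann algebra with $\beta_t(\N)=\N$ for all $t$. Then $\N=\T(\beta^U)$ for some $\beta$-cocycle $U$ in $\N'$ if and only if $\N$ is injective. In that case such cocycles form a weakly contractible dense $G_\delta$ subset of $C_\beta(\N)$.
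\end{enumerate}
\end{cor}
\begin{proof}
Part (1), and the necessity in part (2), follow from Theorem~\ref{main}. Suppose that $\N$ in part (2) is injective. Then $\N'$ has property P. It is also properly infinite, since it contains the type I$_\infty$ factor $\A_1$. So $\N$ is admissible, and Theorem~\ref{generic} applies.
\end{proof}

The fixed points of an E$_0$-semigroup lie in its tail algebra, so they are the fixed points of its tail flow. Hence every injective von Neumann algebra is the fixed point algebra of some cocycle perturbation of a semigroup $\beta$ as above. Moreover, each of these cocycle conjugacy classes contains ergodic semigroups with any prescribed ergodic injective tail flow. Examples are the ergodic nonsingular flows on standard measure spaces, and the translation flow on the hyperfinite II$_1$ factor generated by the Clifford algebra of $L^2(\rr)$.

An infinite factor $\R$ is isomorphic to $\R\wot\bh$, which carries the locally noncommutative semigroup $\id\otimes\beta$. Theorem~\ref{main} therefore gives an existence result with no hypothesis on the structure of $\R$.

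\begin{cor}
Let $\R$ be an infinite factor, and let $\sigma$ be a flow on an injective von Neumann algebra. Then there is an E$_0$-semigroup on $\R$ whose tail flow is conjugate to $\sigma$. In particular, every infinite factor with separable predual carries a pure E$_0$-semigroup.
\end{cor}

We note that the argument does not cover finite factors, where there is no room for the extra variable, or semigroups whose local algebras are all abelian. When $\R$ is not injective, we have not determined which flows on non-injective algebras occur.

\end{document}
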